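\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PC}{\mathbb{P}_{\C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title[On quasi-cocompact groups]{On quasi-cocompact groups of automorphisms of $\mathbb{P}^2_{\mathbb{C}}$: a short proof of the Cano--Seade theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cano and Seade proved that an infinite quasi-cocompact subgroup of $\PSL(3,\C)$ is complex hyperbolic or virtually affine. We give a short proof that uses neither the classification of compact complex surfaces nor that of their projective structures. It looks at the lines which miss the divisible set. If no four of them are in general position, an elementary argument shows that the group is virtually affine. Otherwise a Poincar\'e series makes the canonical bundle of the quotient positive, and two integrations by parts show that the K\"ahler--Einstein volume form comes from an invariant Hermitian form. The proof also shows that the affine subgroup can be taken of index at most three.
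\end{abstract}

\maketitle

\section*{Introduction}

Kleinian groups in $\PSL(2,\C)$ divide a great variety of open subsets of the Riemann sphere. In the complex projective plane the situation is much more rigid.

A subgroup $\Gamma\subset\PSL(3,\C)$ is \emph{quasi-cocompact} if it acts properly discontinuously on an invariant open set $\Omega\subset\PC^2$ such that $\Omega/\Gamma$ has a compact connected component. Replacing $\Omega$ by the preimage of that component, we may assume that $\Omega$ is non-empty and $\Omega/\Gamma$ is compact. We then say that $\Gamma$ \emph{divides} $\Omega$. The set $\Omega$ may be disconnected, and $\Gamma$ may have torsion. The group is \emph{complex hyperbolic} if it is conjugate into $\PU(2,1)$, \emph{affine} if it preserves a projective line, and \emph{virtually affine} if some subgroup of finite index is affine. A \emph{ball} is a projective image of the unit ball of $\C^2$.

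We prove the main theorem of Cano and Seade \cite[Theorem 1]{CS}, in a slightly more precise form.

\begin{Thm}\label{t:main}
Every infinite quasi-cocompact group $\Gamma\subset\PSL(3,\C)$ is complex hyperbolic or virtually affine. More precisely, if $\Gamma$ divides $\Omega$, then one of the following holds:
\begin{enumerate}
\item $\Gamma$ preserves a set of one, two or three lines, and so has an affine subgroup of index at most $3$;
\item $\Omega$ is a ball, and $\Gamma$ is conjugate to a cocompact lattice in $\PU(2,1)$.
\end{enumerate}
\end{Thm}

The proof in \cite{CS} starts from the list of compact complex surfaces with a projective structure. This list is due to Kobayashi and Ochiai \cite{KO}, and it rests on the Enriques--Kodaira classification and on the Aubin--Yau theorem. The projective structures on the surfaces of the list were determined by Klingler \cite{K1} and by Mok and Yeung \cite{MY}. Cano and Seade extend these results to orbifolds and then go through the possible domains; Inoue surfaces and elliptic surfaces each need a long separate analysis. The later account in \cite[\S3.1]{Zhao} describes the same route, and we know of no other. For $\C$-convex domains with $C^1$ boundary, Zimmer \cite{Zi} obtained the ball in every dimension by dynamical methods.

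Our proof uses none of these classification results and no lemma of \cite{CS}. Apart from textbook facts on M\"obius groups, the $j$-invariant and K\"ahler curvature, it quotes two general theorems.

\smallskip
\noindent\textbf{Selberg's lemma} \cite{Se}. \emph{A finitely generated linear group over $\C$ has a torsion-free subgroup of finite index.}

\smallskip
\noindent\textbf{The Aubin--Yau theorem} \cite{Au,Y}. \emph{Let $M$ be a compact complex manifold with a smooth volume form, locally $\Phi\,dV$, such that the matrix $(\partial_i\partial_{\bar j}\log\Phi)$ is positive definite. Then $M$ has a K\"ahler metric $g$ with $\partial_i\partial_{\bar j}\log\det g=3g_{i\bar j}$.}

\smallskip
The second is the only deep input, and the earlier proof depends on it too. Everything that involves the projective structure is proved below. The finer classification in Theorems 2--6 of \cite{CS} is not treated here.

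The plan is to classify the set $\E$ of lines that miss $\Omega$, instead of the surface $\Omega/\Gamma$. In Section \ref{s:lines} we see that, unless (1) holds, either all lines of $\E$ are concurrent or four of them are in general position. In Section \ref{s:pencil} we show that the concurrent case leads back to (1). In Section \ref{s:ball} we show that four lines in general position force $\Omega$ to be a ball. Section \ref{s:proof} puts this together.

Several ideas are borrowed. Counting lines in general position is the method of Barrera, Cano and Navarrete \cite{BCN}, and the control group is used throughout \cite{CS}. Lemma \ref{l:line} appears in \cite[\S5.2]{CS}; we prove it with the Cartan decomposition, as in \cite{Fr,KLP}. Lemma \ref{l:discrete} is a case of a theorem of Auslander \cite[Theorem 8.24]{Ra}, and we prove it by the commutator arguments of Zassenhaus and J{\o}rgensen. Lemma \ref{l:KE} adapts the classical use of Poincar\'e series on bounded domains. The two steps of Lemma \ref{l:C} correspond to known theorems: a compact K\"ahler--Einstein manifold with a projective structure has constant holomorphic curvature \cite{KO} (see \cite[\S2]{JR}), and a ball quotient of dimension at least two has only one projective structure \cite{MY,K2} (see \cite[\S3]{BD}). Here each step is one integration by parts of Bochner type, applied to the same tensor.

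\section{Complex lines in the complement of a divisible set}\label{s:lines}

From now on $\Gamma\subset\PSL(3,\C)$ is an infinite group dividing $\Omega$. In particular $\Gamma$ is discrete. Let $\E$ be the set of lines disjoint from $\Omega$. It is a compact $\Gamma$-invariant subset of the dual plane. Lines are \emph{in general position} if no three are concurrent. The aim of this section is:

\begin{proposition}\label{p:cases}
At least one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ preserves a set of one, two or three lines;
\item[(b)] $\Gamma$ fixes a point that lies on at least three lines of $\E$;
\item[(c)] $\E$ contains four lines in general position.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{l:line}
The set $\E$ is not empty.
\end{lemma}

\begin{proof}
Take distinct $\gamma_n\in\Gamma$ and write their lifts to $\SL(3,\C)$ as $k_nd_nl_n$, with $k_n,l_n$ unitary, $d_n=\diag(a_n,b_n,c_n)$ and $a_n\ge b_n\ge c_n>0$. Discreteness gives $c_n/a_n\to0$. After passing to a subsequence, and to the inverses if necessary, we have
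\[
b_n/a_n\to0,\qquad c_n/b_n\to c\in[0,1],\qquad k_n\to k,\qquad l_n\to l .
\]
Suppose that $\Omega$ meets every line. Then $l\Omega$ and $k^{-1}\Omega$ meet every line in a non-empty relatively open set. So $l\Omega$ contains a point $x=[0:1:s]$, and then $k^{-1}\Omega$ contains a point $y=[r:1:cs]$. The points $x_n=[rb_n/a_n:1:s]$ tend to $x$, and $d_nx_n=[r:1:sc_n/b_n]$ tends to $y$. Hence $l_n^{-1}x_n\to l^{-1}x\in\Omega$ and $\gamma_n(l_n^{-1}x_n)\to ky\in\Omega$. This contradicts proper discontinuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cases}]
Suppose that (a) and (c) fail. By Lemma \ref{l:line}, $\E$ has at least four lines. If they are all concurrent, their common point is fixed and (b) holds.

Otherwise $\E$ contains the sides $\ell_1,\ell_2,\ell_3$ of a triangle, and each further line of $\E$ passes through exactly one vertex. If two further lines $m,m'$ passed through different vertices, say $\ell_1\cap\ell_2$ and $\ell_1\cap\ell_3$, then $\ell_2,\ell_3,m,m'$ would be in general position. So all further lines pass through the same vertex. This vertex is the only point on three or more lines of $\E$, so it is fixed and (b) holds.
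\end{proof}

\section{Quasi-cocompact groups with a fixed point}\label{s:pencil}

This section deals with case (b).

\begin{theorem}\label{t:pencil}
Suppose that $\Gamma$ fixes a point $p$ lying on at least three lines of $\E$. Then $\Gamma$ preserves a line or a pair of lines.
\end{theorem}

We argue by contradiction, so \emph{throughout this section we assume that $\Gamma$ preserves no line and no pair of lines.}

Use coordinates $(t,v)\in\C\times\C^2$ with $p=[1:0:0]$. Each $\gamma\in\Gamma$ has a unique lift of the form
\[
(t,v)\longmapsto(t+b(v),Av),\qquad b\in(\C^2)^*,\quad A\in\GL(2,\C).
\]
We identify $\gamma$ with this matrix and call $A$ its \emph{linear part}. The linear parts define the \emph{control group} $\Sigma\subset\PSL(2,\C)$, and the projection $\pi[t:v]=[v]$ is equivariant. The open set $D=\pi(\Omega)\subset\PC^1$ is $\Sigma$-invariant and omits at least three points. Points of $\PC^1$ correspond to lines through $p$, so
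\begin{equation}\label{e:nonel}
\Sigma\text{ preserves no set of one or two points.}
\end{equation}

\begin{lemma}\label{l:kernel}
The homomorphism $\Gamma\to\Sigma$ is injective.
\end{lemma}

\begin{proof}
Let $T$ be the additive group of those $b$ for which $(t,v)\mapsto(t+b(v),v)$ lies in $\Gamma$. Conjugation shows that $T\circ A=T$ for every linear part $A$.

Suppose that $T\ne0$. The elements of $T$ are not all proportional, since their common kernel would be a fixed point of $\Sigma$. If $[t:v]\in\Omega$, then by proper discontinuity only finitely many $b\in T$ have $|b(v)|$ small. So $b\mapsto b(v)$ embeds $T$ as a discrete subgroup $T(v)$ of $\C$. It follows that $T=\Z b_1\oplus\Z b_2$ with $b_1,b_2$ independent over $\C$, and that $T(v)$ is a lattice. Let $J[t:v]$ be the $j$-invariant of this lattice. Locally $J=j(\pm b_1(v)/b_2(v))$, so $J:\Omega\to\C$ is holomorphic and open. It is $\Gamma$-invariant because $T(Av)=T(v)$. Hence $J(\Omega)$ is both open and compact, which is absurd.

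Thus $T=0$, and an element of $\Gamma$ is determined by its linear part. A non-trivial element of the kernel has linear part $aI$ with $a\neq1$, so it is central in $\Gamma$. Its eigenspace $\{b(v)=(a-1)t\}$ then defines a $\Gamma$-invariant line, contrary to our assumption.
\end{proof}

\begin{lemma}\label{l:discrete}
The group $\Sigma$ is discrete.
\end{lemma}

\begin{proof}
A non-scalar $A\in\GL(2,\C)$ has a set $\Fix(A)\subset\PC^1$ of one or two fixed points. A matrix that exchanges two points of $\PC^1$ has trace zero. We use the operator norm.

\smallskip
\emph{Claim. If $\alpha,\beta\in\Gamma$ have non-scalar linear parts $A,B$ with $\|A-I\|<1/10$ and $\|B-I\|<1/10$, then $\Fix(A)=\Fix(B)$.}

Conjugating $\Gamma$ by $(t,v)\mapsto(\varepsilon t,v)$ with $\varepsilon$ small, we may assume that $\|\alpha-I\|<1/10$ and $\|\beta-I\|<1/10$. Put $\beta_0=\beta$ and $\beta_{n+1}=\alpha\beta_n\alpha^{-1}\beta_n^{-1}$, and let $B_n$ be the linear part of $\beta_n$. By induction,
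\[
\|\beta_{n+1}-I\|\le2\,\|\alpha-I\|\,\|\beta_n-I\|\,\|\alpha^{-1}\|\,\|\beta_n^{-1}\|\le\tfrac12\|\beta_n-I\| .
\]
Since $\Gamma$ is discrete, $B_n=I$ for large $n$.

Let $F=\Fix(A)$. If $B_{n+1}$ preserves $F$, then so does $A^{-1}B_{n+1}=B_nA^{-1}B_n^{-1}$. This matrix has non-zero trace, so it fixes $F$ pointwise. Its fixed set is $B_nF$, and therefore $B_nF=F$. By descending induction $B$ preserves $F$. As $B$ has non-zero trace, $F\subset\Fix(B)$. The claim follows by symmetry.

\smallskip
Now suppose that there are $\gamma_n\in\Gamma$ whose linear parts $A_n$ are non-scalar and tend to the identity in $\PSL(2,\C)$. Along a subsequence, $\Fix(A_n)$ converges to a set of one or two points. By \eqref{e:nonel} some $\gamma\in\Gamma$ does not preserve this set, so $\gamma$ does not preserve $\Fix(A_n)$ for large $n$. Hence the linear part $A_n'$ of $\alpha_n=\gamma\gamma_n\gamma^{-1}\gamma_n^{-1}$ is non-scalar. Commutators do not see scalar factors, so $A_n'\to I$ in $\GL(2,\C)$.

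The same reasoning gives a further subsequence and an element $\gamma'\in\Gamma$ that does not preserve $\Fix(A_n')$. For large $n$, the elements $\alpha_n$ and $\gamma'\alpha_n\gamma'^{-1}$ contradict the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pencil}]
A discrete M\"obius group acts properly discontinuously on every invariant open set that omits at least three points \cite[\S5.3]{Be}. By the two lemmas, $\Gamma$ therefore acts properly discontinuously on $D$. Choose a compact set $K\subset\Omega$ with $\Gamma K=\Omega$, and a point $z\in D$. Only finitely many translates of $K$ meet the fibre $\pi^{-1}(z)$, so $\Omega\cap\pi^{-1}(z)$ is compact. But it is a non-empty open subset of $\pi^{-1}(z)\cong\C$. This is the desired contradiction.
\end{proof}

\section{Divisible sets omitting four lines in general position}\label{s:ball}

This section deals with case (c).

\begin{theorem}\label{t:ball}
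If $\E$ contains four lines in general position, then $\Omega$ is a ball.
\end{theorem}

Identify $z\in\C^2$ with $[z_1:z_2:1]$. We may assume that the four lines are the line at infinity and the three lines $z_1z_2(1-z_1-z_2)=0$. Then $\Omega\subset\C^2$, and all computations take place in this chart.

Let $\Omega_0$ be a component of $\Omega$. Its stabilizer acts on it properly discontinuously, and the quotient is a component of $\Omega/\Gamma$, hence compact. So the stabilizer is finitely generated, and by Selberg's lemma it has a torsion-free subgroup $G$ of finite index. Then $G$ acts freely, and $M=\Omega_0/G$ is a compact complex surface.

For $\gamma\in G$, choose a lift to $\SL(3,\C)$ and let $q_\gamma(z)$ be the last coordinate of the image of $(z,1)$. Then $q_\gamma$ and the $q_\gamma\gamma^k$ are affine functions, where $\gamma^1,\gamma^2$ are the components of $\gamma$. The complex Jacobian of $\gamma$ is $q_\gamma^{-3}$.

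\subsection{The K\"ahler--Einstein metric}

\begin{lemma}\label{l:KE}
There is a $G$-invariant K\"ahler metric $g$ on $\Omega_0$ such that the function $\varphi=\frac13\log\det g$ satisfies $\partial_i\partial_{\bar j}\varphi=g_{i\bar j}$.
\end{lemma}

\begin{proof}
Put
\[
\Psi(z)=\frac{1+|z_1|+|z_2|}{|z_1z_2(1-z_1-z_2)|^{7/4}},\qquad
\Phi=\sum_{\gamma\in G}|q_\gamma|^{-6}\,\Psi\circ\gamma .
\]
The function $(|Z_1|+|Z_2|+|Z_3|)\,|Z_1Z_2Z_3(Z_3-Z_1-Z_2)|^{-7/4}$ is homogeneous of degree $-6$. It therefore gives the density of the measure $\Psi\,dV$ in each standard chart of $\PC^2$. The four lines are in general position, so near any point this density is $O(|xy|^{-7/4})$ in suitable local coordinates $x,y$. Thus $\int\Psi\,dV<\infty$.

Let $U\subset\Omega_0$ be a small Euclidean ball whose $G$-translates are disjoint. On $U$, each term of $\Phi$ is a sum of three functions $|F_m|^2$ with $F_m$ holomorphic and nowhere zero. Moreover
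\[
\sum_m\int_U|F_m|^2\,dV=\sum_{\gamma\in G}\int_{\gamma U}\Psi\,dV<\infty .
\]
By Cauchy's estimates, $F=(F_m)$ is a holomorphic map $U\to\ell^2$. So $\Phi=\|F\|^2$ is smooth and positive, and for $w\in\C^2$ we have
\[
\sum_{i,j}w_i\bar w_j\,\partial_i\partial_{\bar j}\log\Phi
=\frac{\|F\|^2\|dF(w)\|^2-|\langle dF(w),F\rangle|^2}{\|F\|^4}\ge0 .
\]
Equality forces $dF(w)\in\C F$, and then every ratio $F_m/F_{m'}$ has zero derivative along $w$. The term $\gamma=1$ supplies the ratios $\sqrt{z_1}$ and $\sqrt{z_2}$, which are local coordinates. So equality holds only for $w=0$.

The volume form $\Phi\,dV$ is $G$-invariant and descends to $M$. Apply the Aubin--Yau theorem and lift the metric to $\Omega_0$.
\end{proof}

Since $g$ is invariant and the Jacobian of $\gamma$ is $q_\gamma^{-3}$, we have
\begin{equation}\label{e:phi}
\varphi=\varphi\circ\gamma-\log|q_\gamma|^2\qquad(\gamma\in G).
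\end{equation}

\subsection{Two integrations by parts}

Repeated indices are summed, and subscripts on functions denote partial derivatives. Let $\nabla$ be the Levi-Civita connection of $g$. Its Christoffel symbols $S^k_{ij}=g^{k\bar l}\partial_ig_{j\bar l}$ are symmetric in $i,j$, and $S^k_{kj}=\partial_j\log\det g=3\varphi_j$. Define
\[
C^k_{ij}=S^k_{ij}-\delta^k_i\varphi_j-\delta^k_j\varphi_i .
\]
Then $C$ is symmetric in $i,j$, and $C^k_{kj}=0$.

We check that $C$ is a $G$-invariant tensor. Let $\gamma\in G$ and $\lambda_i=\partial_iq_\gamma/q_\gamma$. From $\partial_i\partial_j(q_\gamma\gamma^k)=0$ we get $\partial_i\partial_j\gamma^k=-\lambda_j\partial_i\gamma^k-\lambda_i\partial_j\gamma^k$. The transformation rule for Christoffel symbols and \eqref{e:phi} now give
\[
S^k_{ij}=(\gamma^*S)^k_{ij}-\delta^k_i\lambda_j-\delta^k_j\lambda_i,\qquad
\varphi_j=(\gamma^*\partial\varphi)_j-\lambda_j ,
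\]
where $\gamma^*$ is the pull-back as a tensor. The terms in $\lambda$ cancel in $C$, so $\gamma^*C=C$. Thus $C$ is a tensor on the compact K\"ahler surface $M$, where the divergence of any vector field has integral zero.

\begin{lemma}\label{l:C}
The tensor $C$ vanishes.
\end{lemma}

\begin{proof}
\emph{Step 1. $C$ is holomorphic.} Up to sign, $R^k_{ij\bar l}=\partial_{\bar l}S^k_{ij}$ is the curvature tensor of $g$. We have
\begin{equation}\label{e:dbar}
\nabla_{\bar l}C^k_{ij}=\partial_{\bar l}C^k_{ij}=R^k_{ij\bar l}-\delta^k_ig_{j\bar l}-\delta^k_jg_{i\bar l}.
\end{equation}
The symmetries of the curvature give $g^{m\bar l}R^k_{mj\bar l}=g^{k\bar l}R^m_{mj\bar l}=3\delta^k_j$. Since $g$ is parallel, the second Bianchi identity yields
\[
g^{m\bar l}\nabla_m\nabla_{\bar l}C^k_{ij}=g^{m\bar l}\nabla_mR^k_{ij\bar l}=\nabla_i\bigl(g^{m\bar l}R^k_{mj\bar l}\bigr)=0 .
\]
Hence the vector field $Y^m=g^{m\bar l}\langle\nabla_{\bar l}C,C\rangle$ has divergence $\nabla_mY^m=|\bar\partial C|^2$. Integrating over $M$ gives $\bar\partial C=0$. By \eqref{e:dbar},
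\begin{equation}\label{e:curv}
\partial_{\bar l}S^k_{ij}=\delta^k_ig_{j\bar l}+\delta^k_jg_{i\bar l}.
\end{equation}

\emph{Step 2. $C$ is zero.} Consider the tensor
\[
W_{ij}=\nabla_kC^k_{ij}=\partial_kC^k_{ij}+S^k_{km}C^m_{ij}-S^m_{ki}C^k_{mj}-S^m_{kj}C^k_{im}.
\]
Apply $\partial_{\bar l}$, using \eqref{e:curv} and the fact that $C$ is holomorphic and trace-free. The four terms contribute $0$, $3$, $-1$ and $-1$ times $g_{m\bar l}C^m_{ij}$. So
\[
\nabla_{\bar l}W_{ij}=g_{m\bar l}C^m_{ij}.
\]
Hence the vector field $X^k=g^{i\bar a}g^{j\bar b}\,C^k_{ij}\,\overline{W_{ab}}$ has divergence
\[
\nabla_kX^k=|W|^2+g^{i\bar a}g^{j\bar b}\,C^k_{ij}\,\overline{\nabla_{\bar k}W_{ab}}=|W|^2+|C|^2 .
\]
Integrating over $M$ gives $C=0$.
\end{proof}

\subsection{The invariant Hermitian form}

For a Hermitian form $h$ on $\C^3$ we write $h(Z)$ for $h(Z,Z)$.

\begin{lemma}\label{l:form}
There is a Hermitian form $h$ on $\C^3$, with one positive and two negative eigenvalues, which is preserved by the lifts of $G$ to $\SL(3,\C)$ and is positive on $\Omega_0$.
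\end{lemma}

\begin{proof}
The equation $C=0$ says that $\partial_ig_{j\bar l}=\varphi_ig_{j\bar l}+\varphi_jg_{i\bar l}$. Differentiate by $\partial_k$ and substitute this identity in the result. The symmetry of $\partial_k\partial_ig_{j\bar l}$ in $i,k$ then gives
\[
(\varphi_{jk}-\varphi_j\varphi_k)\,g_{i\bar l}=(\varphi_{ji}-\varphi_j\varphi_i)\,g_{k\bar l}.
\]
Take $i\neq k$. The two rows of $g$ are independent, so $\varphi_{jk}=\varphi_j\varphi_k$ for all $j,k$.

In other words, $u=e^{-\varphi}$ satisfies $u_{jk}=0$. As $u$ is real, also $u_{\bar j\bar k}=0$, and so all third derivatives of $u$ vanish. On the connected set $\Omega_0$ it follows that $u(z)=h(z,1)$ for a Hermitian form $h$, where $(z,1)\in\C^3$. Equation \eqref{e:phi} reads $u=|q_\gamma|^2\,u\circ\gamma$, which says that the lift of $\gamma$ preserves $h$.

Finally, let $z\in\Omega_0$, $Z=(z,1)$ and $V=(w,0)$ with $w\ne0$. Then $h(Z)>0$ and
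\[
0<g_{i\bar j}w_i\bar w_j=\frac{|h(V,Z)|^2-h(V)h(Z)}{h(Z)^2}=-\frac{h(V')}{h(Z)},
\]
where $V'$ is the $h$-orthogonal projection of $V$ to $Z^\perp$. So $h$ is negative definite on $Z^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ball}]
The ball $\B=\{[Z]:h(Z)>0\}$ contains $\Omega_0$. The group $G$ is a discrete group of isometries of the complex hyperbolic plane $\B$, so it acts properly discontinuously there. Hence $\Omega_0$, which is the $G$-orbit of a compact set, is closed in $\B$. It is also open, so $\Omega_0=\B$.

It remains to see that $\Omega$ has no other component. For $[Z]$ on no line of $\E$, put
\[
\psi[Z]=h(Z)^3\,\max\frac{|\det(f_1,f_2,f_3)|^2}{|f_1(Z)f_2(Z)f_3(Z)|^2},
\]
where $f_1,f_2,f_3$ run over the linear forms defining lines of $\E$. The quotient does not change when the $f_i$ are rescaled, and $\E$ is compact. So $\psi$ is continuous and $G$-invariant. It is positive on $\B$, because $\E$ contains three non-concurrent lines. Since $\B/G$ is compact, $\psi$ is bounded away from $0$ on $\B$.

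If a point $\xi\in\partial\B$ lay on no line of $\E$, then $\psi$ would tend to $0$ at $\xi$. So every $\xi\in\partial\B$ lies on a line of $\E$. That line misses $\B$, so it is the tangent line $\xi^\perp$. Every point $x\notin\B$ lies on such a tangent line, because $x^\perp$ contains a non-zero null vector. Therefore $\Omega=\B$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:cases}. In case (a), and in case (b) by Theorem \ref{t:pencil}, the group $\Gamma$ preserves a set of one, two or three lines. The stabilizer of one of these lines is affine and has index at most $3$.

In case (c), Theorem \ref{t:ball} shows that $\Omega$ is a ball. The projective stabilizer of a ball is conjugate to $\PU(2,1)$, and it acts transitively on the ball with compact isotropy. Since $\Gamma$ is discrete and $\Omega/\Gamma$ is compact, $\Gamma$ is a cocompact lattice in this stabilizer.
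\end{proof}

\begin{remark}
The bound $3$ is attained by the example of \cite[\S10]{CS}. This is the group generated by $\mu=\diag(a,a,a^{-2})$, with $|a|\ne0,1$, and the cyclic permutation $\sigma$ of the coordinates. It divides $\C^*\times\C^*$. A subgroup of index at most $2$ contains all squares, so it contains $\mu^2$ and $\sigma=\sigma^4$. The lines preserved by $\sigma$ are $Z_1+\omega Z_2+\omega^2Z_3=0$ with $\omega^3=1$, and $\mu^2$ preserves none of them.
\end{remark}

\end{document}
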